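\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[subsection]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{MThm}{Theorem}

\begin{document}

\title{Finite Hilbert stability and Mumford stability for vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For vector bundles of rank $r\ge2$ and degree $d\ge(10g+1)r$ on smooth curves of genus $g\ge2$, we show that $m$-Hilbert (semi/poly)stability agrees with Mumford (semi/poly)stability for every $m\ge1$. For arbitrary $d>2gr$, the two notions agree once $m(d-2gr)$ exceeds a fixed multiple of $g+r$. They can differ when $m(d-2gr)\le g+1$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix integers $g\ge2$, $r\ge2$ and $d$, and a complex vector space $W$ of dimension $p=d+r(1-g)$. Let $C$ be a smooth curve of genus $g$ in the Grassmannian $G(W,r)$ of $r$-dimensional quotients of $W$. Suppose that the universal quotient restricts to a bundle $E_C$ of degree $d$, and put $L=\det E_C$ and $P(m)=md+1-g$. For each $m\ge1$, there is a map
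$$\psi^m_C\colon S^m\bigwedge\nolimits^rW\longrightarrow H^0(L^m).$$
When it is onto and $h^0(L^m)=P(m)$, its $P(m)$-th exterior power is a point $\varphi^m_C$ of $\mathbb P(\bigwedge^{P(m)}S^m\bigwedge^rW)$. The curve is \emph{$m$-Hilbert (semi/poly)stable} if this point is defined and (semi/poly)stable for $\SL(W)$.

This notion is due to Gieseker and Morrison \cite{GM}, who compared it with Mumford stability of $E_C$ for $r=2$, $d\ge1000g(g-1)$ and large $m$. Schmitt \cite{S1} proved that the two notions agree in every rank for $d\ge d_0(g,r)$ and $m\ge m_0(d,g,r)$; see \cite{S2} for the related compactification of the universal moduli space. His $m_0$ comes from boundedness arguments on the Hilbert scheme and is not explicit. Small values of $m$ have been studied in rank one, for special or general curves, by Morrison and Swinarski \cite{MS} and by Alper, Fedorchuk and Smyth \cite{AFS}.

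We show that one can take $m_0=1$, with $d_0$ linear in $g$ and in $r$. We also give an explicit $m_0$ for every $d>2gr$. This is the range in which every semistable bundle embeds the curve, by the results of Butler \cite{But} and Teixidor \cite{Teix}. Write
$$\mu=\frac dr,\qquad n=\frac pr=\mu+1-g,\qquad \varepsilon=\mu-2g .$$

\begin{MThm}
Let $g\ge2$, $r\ge2$, $d>2gr$ and $m\ge1$.

\textup{(1)} Assume one of the conditions
$$\textup{(a)}\ \ \mu\ge10g+1,\qquad
\textup{(b)}\ \ \frac\varepsilon n\ge\frac4{mr-1}+\frac{12}{g+7},$$
$$\textup{(c)}\ \ m\ge4\ \text{ and }\ \frac\varepsilon n>\frac{6(1+\mu/r)}{m(g-1)}.$$
Let $C\subset G(W,r)$ be a smooth curve of genus $g$ such that $\deg E_C=d$ and $W\to H^0(E_C)$ is bijective. Then $m$-Hilbert (semi/poly)stability of $C$ is equivalent to (semi/poly)stability of the bundle $E_C$.

\textup{(2)} One of the three conditions holds whenever $m(d-2gr)\ge1300(g+r)$.

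\textup{(3)} Suppose that $r$ divides $d$ and $md(d-2gr)<2gp$; this inequality holds if $m(d-2gr)\le g+1$. Then there is a curve as in \textup{(1)} for which $E_C$ is polystable and $C$ is not $m$-Hilbert semistable.
\end{MThm}

Thus, for integral slope and $r\le g$, the number $m_0$ is determined up to an absolute factor. For large $g$ and $mr$, condition (b) reads roughly $\varepsilon\ge4g/mr+12$, while (3) gives counterexamples for $\varepsilon\le g/mr$. For $r=2$ and $m=1$, it gives counterexamples for all integers $\mu$ with $2g<\mu\le2.6g$, so the order of growth in (a) is correct. We do not know whether $md(d-2gr)>2gp$ always suffices for the equivalence, nor whether the term $r$ can be dropped from the right side of (2). Genus one is not treated.

The proof in \cite{S1} varies the linearization. We estimate weights directly, in the tradition of Mumford \cite{Mum} and of \cite{GM}. For fixed $m$, degrees of subsheaves are not enough, and one needs the dimension of the image of $\bigwedge^rV$ for incomplete spaces of sections $V$. Proposition \ref{Cast} supplies a higher rank form of Castelnuovo's bound for this dimension. We apply it to degenerations of $W$ that are built from the Harder--Narasimhan filtrations of the subspaces in a weighted flag.

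\section{Preliminaries}

\subsection{Spaces of sections of vector bundles}

Let $K$ be the function field of $C$. A \emph{system} is a finite dimensional complex subspace $V$ of a $K$-vector space. Its \emph{rank} is $\rk V=\dim_KKV$. It generates a vector bundle $E_V$, and $V(-D)$ denotes the space of elements of $V$ that vanish on the divisor $D$ as sections of $E_V$. We write $\det V$ for the image of $\bigwedge^{\rk V}V$ in $H^0(\det E_V)$. For a $K$-subspace $G$, we write $V/G$ for the image of $V$ modulo $G$.

Choose a $K$-basis of $KV$ inside $V$, and let $K_V$ be the field generated over $\C$ by the coordinates of all elements of $V$. By Cramer's rule, $K_V=K_{\det V}$ is the function field of the image of $C$ in $G(V,\rk V)$. We have $K_U\subset K_V$ for $U\subset V$. Call $V$ \emph{birational} if $K_V=K$. This means that, for general $x$, no point $z\ne x$ has $V(-x)\subset V(-z)$.

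For real $\nu\ge0$, call $V$ \emph{$\nu$-large} if $\dim(V/G)>\nu\rk(V/G)$ for all $G\subsetneq KV$. Every system is $\nu$-large for $\nu<1$. The property passes to quotients, to direct sums, and to bigger systems of the same rank. As in the usual Harder--Narasimhan formalism, put
$$h_V(\nu)=\max_G\bigl(\dim(V\cap G)-\nu\dim_KG\bigr).$$
Since $G\mapsto\dim(V\cap G)$ is supermodular, there is a smallest maximizer $G_\nu(V)$. Comparison with smaller subspaces shows that $V\cap G_\nu(V)$ spans $G_\nu(V)$ and is $\nu$-large. Comparison with bigger ones shows that it contains every $\nu$-large subsystem of $V$. Hence $G_\nu(V)$ increases with $V$. The function $h_V$ is convex and piecewise linear with right derivative $-\dim_KG_\nu(V)$, so
\begin{equation}\label{HN}
h_V(\nu)=\int_\nu^\infty\dim_KG_\tau(V)\,d\tau,\qquad h_V(0)=\dim V.
\end{equation}

Finally, put $e(V)=\dim V-\rk V-\frac12\deg E_V$.

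\begin{Lem}\label{Exc}
\textup{(i)} If $V/G$ is not birational, then $e(V)\le e(V\cap G)$.

\textup{(ii)} If $E$ is semistable of slope $\mu>2g$ and $V\subset H^0(E)$, then
$$\dim V-(\mu/2+1)\rk V\ \le\ e(V)\ \le\ (\varepsilon/2)\rk V.$$
In particular $\dim V\le n\rk V$. If equality holds and $V\neq0$, then $V=H^0(E')$ for a subbundle $E'$ of slope $\mu$.
\end{Lem}

\begin{proof}
(i) Let $M_V$ be the kernel of $V\otimes\O_C\to E_V$, so that $e(V)=\rk M_V+\frac12\deg M_V$. Put $Q=V/G$. Then $M_V/M_{V\cap G}$ embeds in $M_Q$. It is therefore enough to filter $M_Q$ with line bundle quotients of degree at most $-2$.

If $M_Q\ne0$, then $\deg E_Q>0$, so a $K$-basis chosen in $Q$ takes values in a hyperplane of some fibre of $E_Q$. The preimage $Q'\subset Q$ of this hyperplane has codimension one and the same rank as $Q$, and $E_{Q'}\ne E_Q$. Both bundles are pulled back from the curve with function field $K_Q\ne K$. Thus $M_Q/M_{Q'}=\ker(\O_C\twoheadrightarrow E_Q/E_{Q'})$ has degree at most $-2$. Now continue with $Q'$.

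(ii) The first inequality says $\deg E_V\le\mu\rk V$. The Harder--Narasimhan quotients of $E_V$ have slopes in $[0,\mu]$. Those of slope at most $2g-2$ satisfy Clifford's inequality $h^0\le\rk+\frac12\deg$ \cite[Theorem 2.1]{BGN}, and the others have $h^1=0$. This gives the second inequality. If $\dim V=n\rk V$, then $E_V$ has slope $\mu$, so it is a semistable subbundle with $h^0(E_V)=n\rk V$.
\end{proof}

\subsection{Properties of Hilbert points}\label{GIT}

All filtrations are increasing, indexed by the real numbers, and right continuous. The \emph{weights} of a filtered space are its jumps, counted with multiplicity. Given a filtration $(W_t)$ of $W$, let $H^m_t\subset H^0(L^m)$ be the image of the induced filtration of $S^m\bigwedge^rW$, and put $H_t=H^1_t$. Assume that $\psi^m_C$ is onto. Let $A_m$ be the mean of the weights of $H^0(L^m)$, and let $A$ be $r$ times the mean of the weights of $W$. The difference $mA-A_m$ does not change when all weights of $W$ are shifted by a constant.

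The Hilbert--Mumford criterion (see \cite{Mum}) says that $\varphi^m_C$ is semistable if and only if $A_m\le mA$ for the filtrations given by all non-trivial one parameter subgroups of $\SL(W)$. Stability corresponds to strict inequality. A semistable point is polystable if and only if each such filtration with $A_m=mA$ also comes from a one parameter subgroup that fixes the point. Indeed, a limit along a one parameter subgroup lies in the orbit exactly when it lies in the orbit under the unipotent radical of the associated parabolic subgroup \cite[Theorem 3.3]{BMRT}.

If $E_C$ is semistable of slope greater than $2g$ and $W=H^0(E_C)$, then $\psi^m_C$ is onto for all $m\ge1$, by \cite{But} and \cite[Remark 1.4]{Teix}.

\subsection{Some lemmas about determinants}

In this subsection, $V$ is a system of arbitrary rank $r$, and $k$, $k_i$ are non-negative integers.

\begin{Lem}\label{Mixed}
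Let $U_1,\dots,U_r\subset V$, where $U_i$ is $k_i$-large and has rank at least $i$. Then the products $s_1\wedge\dots\wedge s_r$, $s_i\in U_i$, span a space of dimension greater than $\sum k_i$. In particular, $\dim\det V>rk$ if $V$ is $k$-large.
\end{Lem}

\begin{proof}
Take any effective divisors $D_i$ of degree $k_i$. Suppose $s_1,\dots,s_{i-1}$ are chosen, and let $Q$ be the quotient of $E_V$ by the subbundle they span. The image of $U_i$ in $H^0(Q)$ is non-zero and $k_i$-large. So some $s_i\in U_i$ gives a non-zero section of $Q$ that vanishes on $D_i$. Then $s_1\wedge\dots\wedge s_r\ne0$ vanishes on $\sum D_i$, which is an arbitrary effective divisor of degree $\sum k_i$.
\end{proof}

\begin{Lem}\label{Field}
Let $V$ be $k$-large, and let $V'\supset V$ have the same rank. Put $K'=K_{V'}$, and let $y\in KV\setminus K'V'$. Then $y\wedge\bigwedge^{r-1}V$ contains $(r-1)k+1$ elements that are linearly independent modulo $\det V'$.
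\end{Lem}

\begin{proof}
We have $KV=K'V'\otimes_{K'}K$. Choose a $K'$-linear map $\pi\colon K\to K'$ with $\pi(1)=0$ and $y_1=(\mathrm{id}\otimes\pi)(y)\ne0$. On the top exterior power, $\mathrm{id}\otimes\pi$ kills $\det V'$. It maps $y\wedge\bigwedge^{r-1}V$ onto $y_1\wedge\bigwedge^{r-1}V\cong\det(V/Ky_1)$. Apply Lemma \ref{Mixed} to $V/Ky_1$.
\end{proof}

For $0\ne s\in V$, let $Z(s)$ be its divisor of zeros, and put
$$V_s=V\cap Ks,\qquad X_s=\det(V/Ks).$$
If $N\subset E_V$ is the line subbundle spanned by $s$, then $V_s\subset H^0(N)$, the space $X_s$ generates $\det(E_V/N)$, and $V_sX_s\subset\det V$.

We need two classical facts on a general effective divisor $D$ of degree $k\le g$. First, $h^0(\O_C(D))=1$. Second, if $Y$ is a birational system of rank one with $\dim Y\ge k+2$, then the base divisor of $Y(-D)$ is exactly $D$. The latter follows from the general position theorem \cite[III, \S1]{ACGH}.

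\begin{Lem}\label{Ext}
Let $V$ be $k$-large, $k\le g$, and let $Y$ be a system of rank one. If $k>0$, assume that $Y$ is birational and $\dim Y\ge k+2$. Then
$$\dim(Y\det V)\ge\dim Y+\dim V-r+rk.$$
In particular, every system satisfies $\dim\det V\ge\dim V-r+1$.
\end{Lem}

\begin{proof}
We use induction on $r$, starting with $r=0$. Take $D$ general of degree $k$ and $0\ne s\in V(-D)$, and put $X=YX_s$. By the second fact, there is $\xi\in X$ whose divisor has exactly $D$ in common with $Z(s)$. If $s'\xi=s\xi'$ with $s'\in V_s$ and $\xi'\in X$, then the poles of $s'/s=\xi'/\xi$ are bounded by $D$, so this function is constant. Hence $sX+V_s\xi$ has dimension $\dim X+\dim V_s-1$. It vanishes on $D$, and $D$ imposes $k$ conditions on $Y\det V$. Thus $\dim(Y\det V)\ge\dim X+\dim V_s-1+k$. Now apply the induction hypothesis to $V/Ks$.
\end{proof}

The next result removes the auxiliary factor $Y$. For $V=Y\oplus Y$ and $\dim Y=k+2$, it is Castelnuovo's inequality $\dim Y^2\ge3\dim Y-3$.

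\begin{Prop}\label{Cast}
If $V$ is birational and $(k+1)$-large, with $k\le g$, then
$$\dim\det V\ge\dim V-r+1+(r-1)k.$$
\end{Prop}

\begin{proof}
We may assume $r\ge2$ and $k\ge1$. By induction on $r$, it suffices to find $s$ such that $V/Ks$ is birational and
\begin{equation}\label{step}
\dim\det V\ge\dim X_s+\dim V_s-1+k.
\end{equation}
We take $D=x_1+\dots+x_k$ general and $s$ general in $V(-D)$. Note that $\dim V(-D)>r$.

\emph{Step 1: $V(-D)$ has rank at least two.} Suppose it spans a $K$-line $G$. For general $x$, the space $V(-D-x)\ne0$ lies in both $V(-D)$ and $V(-D+x_i-x)$. So $G$ does not depend on $D$, and $D$ imposes $k$ conditions on $V\cap G$. Then $\dim(V\cap G)-k=\dim V(-D)\ge\dim V-rk$. This gives $\dim(V/G)\le(r-1)k$, which is false.

It follows that $Z(s)$ is the divisor of common zeros of $V(-D)$.

\emph{Step 2: $V/Ks$ is birational.} Consider the pairs $(x,z)$ for which the image of $V(-x)$ in the fibre at $z$ has dimension at most one. By Step 1, they form a proper closed subset $\Sigma\subset C\times C$. Suppose $V/Ks$ is not birational. Then there is a curve $\Gamma\subset C\times C$, different from the diagonal and dominating both factors, at whose general point this image lies in $\C s(z)$. So $\Gamma$ is one of the finitely many components of $\Sigma$. Since $V$ is birational, the image is a line at a general point of $\Gamma$. But $V(-D)$ has rank at least two, so for general $s$ the value $s(z)$ is not on that line.

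\emph{Step 3: the zeros of $s$.} Let $(x_1,\dots,x_k)$ vary in a small general polydisc. The spaces $V(-D)$ form a holomorphic bundle. Their common zeros are holomorphic functions of the $x_i$ with constant multiplicities. Write $\partial_i=\partial/\partial x_i$, and use a prime for the derivative along $C$. If $u$ is a section of this bundle and $z\notin D$ is a common zero, then
\begin{equation}\label{der}
\partial_iu\in V(-D+x_i),\qquad(\partial_iu)(x_i)=-u'(x_i),\qquad(\partial_iu)(z)=-u'(z)\,\partial_iz.
\end{equation}
Each $x_i$ is a simple common zero. Otherwise $V(-D)$ would be stable under $\partial_i$, hence independent of $x_i$, hence zero.

We claim that $z$ depends on at most one of the $x_i$. Suppose $\partial_iz\ne0$ for $i=1,2$. Then $x_i$ and $z$ are general points for the system $V(-D+x_i)$, so they impose the same number of conditions on it. Vanishing at $x_i$ implies vanishing at $z$, so the two are equivalent on this system. By \eqref{der}, the conditions $u'(x_1)=0$, $u'(z)=0$ and $u'(x_2)=0$ define the same subspace $U\subset V(-D)$. For a section $u$ of $U$, we have $\partial_1u\in V(-D)$ and $(\partial_1u)'(x_2)=0$. So $U$ is independent of $x_1$, and therefore zero. This contradicts $\dim V(-D)>r$.

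\emph{Step 4: proof of \eqref{step}.} Suppose first that $Z(s)=B+D$ with $B$ constant. Choose $\xi\in X_s$ without zeros on $B$. If $s'\in V_s$ and $s'\xi$ vanishes on $B$, then $s'/s\in H^0(\O_C(D))=\C$. So $B$ imposes at least $\dim V_s-1$ conditions on $\det V$. The general divisor $D$ imposes $k$ more. Since $sX_s$ vanishes on $B+D$, we get \eqref{step}.

Suppose next that $\dim V_s>k$. By Step 2 and Lemma \ref{Mixed}, $X_s$ is birational of dimension at least $k+2$. Lemma \ref{Ext}, applied to $V_s$ and $Y=X_s$, gives \eqref{step}.

In the remaining case, $\dim V_s\le k$, and some common zero outside $D$ is a non-constant function $z(x_1)$ on a disc $\Omega$, say. By analytic continuation in $x_2,\dots,x_k$ and by symmetry, $V(-D)$ vanishes at all the points $z_i=z(x_i)$ when $D$ is general in $\Omega^k$. Take such a $D$. It suffices to show that the $2k$ points $x_i,z_i$ impose independent conditions on $\det V$, because $sX_s$ vanishes at all of them.

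Fix $i$, and let $x\in\Omega$ be general. The system $V(-D+x_i-x)$ vanishes at $x_j$ and $z_j$ for $j\ne i$. Its images in the fibres at $x_i$ and $z_i$ have dimension at least two. Let $u$ be a general element of it. As $V$ is birational, there is $y\in V(-x_i)$ with $y(z_i)\ne0$. Complete $u$ and $u\wedge y$ to elements of $\det V$ by general elements of $V$. Both vanish at $x_j$ and $z_j$ for $j\ne i$. The first does not vanish at $x_i$. The second vanishes at $x_i$ and not at $z_i$. This proves the independence.
\end{proof}

\section{Proof of the Theorem}

\subsection{The degenerations attached to a filtration}\label{Deg}

Let $E$ be semistable of rank $r\ge2$ and slope $\mu>2g$, and let $(W_t)$ be a filtration of $W=H^0(E)$. Put $P=P(1)$, and let $\sigma_0\le\dots\le\sigma_{P-1}$ be the weights of $H^0(L)$. We write $x_+=\max(x,0)$.

For $0\le\nu<n$, the system $W$ is $\nu$-large by Lemma \ref{Exc}. So the spaces $G_\nu(W_t)$ form a filtration of $KW$. Let $\rho_\nu(t)$ be their dimensions, and let $F(\nu)$ be the sum of the $r$ weights of this filtration. Then
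$$F(\tau)-F(\nu)=\int\bigl(\rho_\nu(t)-\rho_\tau(t)\bigr)\,dt.$$
The function $F$ is non-decreasing and right continuous. On $[0,1)$, it is constant with value $\sigma_0$. We have $G_\nu(W_t)=0$ for $\nu\ge n$, so \eqref{HN} gives $\dim W_t=\int_0^n\rho_\nu(t)\,d\nu$. Hence
$$A=\frac1n\int_0^nF,$$
and $F$ is constant if and only if $\dim W_t=n\rk W_t$ for all $t$.

Let $0\le k_1,\dots,k_r<n$ be integers. Apply Lemma \ref{Mixed} to $U_i=W_{t_i}\cap G_{k_i}(W_{t_i})$, where $t_i$ is the least $t$ with $\rho_{k_i}(t)\ge i$. Averaging over the orderings of the $k_i$ yields
\begin{equation}\label{mix}
\sigma_{k_1+\dots+k_r}\le\frac1r\bigl(F(k_1)+\dots+F(k_r)\bigr).
\end{equation}

Now fix $\nu$, and put $G^t=G_\nu(W_t)$. Choose a basis $e_1,\dots,e_p$ of $W$ adapted to both filtrations $(W_t)$ and $(W\cap G^t)$. Let $w_i$ and $t_i$ be the respective weights of $e_i$. Put $u_i=(w_i-t_i)_+$, and order the basis so that $u_1\le\dots\le u_p$. Let $\bar e_i$ be the class of $e_i$ in the graded $K$-vector space associated with $(G^t)$, and put $U_v=\langle\bar e_1,\dots,\bar e_v\rangle$. Let $v_0$ be the number of vanishing $u_i$, and put $V^\nu=U_{v_0}$.

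The system $V^\nu$ is a direct sum of quotients of the systems $W_t\cap G^t$. So it is $\nu$-large of rank $r$, and $v_0>r\nu$. Identify the top exterior power of the graded space with that of $KW$. A non-zero product of $r$ of the $\bar e_i$ equals the product of the corresponding $e_i$, and their $t_i$ add up to $F(\nu)$. Therefore
\begin{equation}\label{wedge}
\bar e_{i_1}\wedge\dots\wedge\bar e_{i_r}\in H_{F(\nu)+u_{i_1}+\dots+u_{i_r}}.
\end{equation}
Put $\nu^*=\mu/2+1=n-\varepsilon/2$, and let $\bar F$ be the mean of $F$ on $[\nu^*,n)$.

\begin{Lem}\label{Shift}
\textup{(i)} For $r\nu\le v\le p$, we have $u_1+\dots+u_v\le\int_\nu^{v/r}(F(\tau)-F(\nu))\,d\tau$.

\textup{(ii)} There is a least $j\ge v_0$ such that $U_j$ is birational, and $ru_j\le(\bar F-F(\nu))_+$.
\end{Lem}

\begin{proof}
(i) Put $u=u_v$ and $\nu'=v/r$. The sum equals $vu-\sum_{i=1}^p(u-u_i)_+$. The number $(u-u_i)_+$ is the length of the set of $t$ with $\max(w_i,t_i)\le t<t_i+u$. For given $t$, the number of such $i$ is
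$$\dim(W_t\cap G^t)-\dim(W_t\cap G^{t-u})\ge h_{W_t}(\nu)+\nu\rho_\nu(t)-h_{W_t}(\nu')-\nu'\rho_\nu(t-u).$$
By \eqref{HN}, the right side equals
$$\nu'\bigl(\rho_\nu(t)-\rho_\nu(t-u)\bigr)-\int_\nu^{\nu'}\bigl(\rho_\nu(t)-\rho_\tau(t)\bigr)\,d\tau.$$
Its integral over $t$ is $vu-\int_\nu^{\nu'}(F(\tau)-F(\nu))\,d\tau$.

(ii) Let $\theta>0$ be such that the $\bar e_i$ with $u_i<\theta$ span a system that is not birational. It suffices to show $r\theta\le\bar F-F(\nu)$. Let $U\subset W_t$ be any subspace. Its graded pieces with respect to $(G^{t'})$ in degrees $t'>t-\theta$ lie in that system, so they are not birational. Lemma \ref{Exc} gives
$$\dim U-\nu^*\rk U\le e(U)\le e(U\cap G^{t-\theta})\le(\varepsilon/2)\rho_\nu(t-\theta).$$
By \eqref{HN}, we get $\int_{\nu^*}^n(\rho_\nu(t-\theta)-\rho_\tau(t))\,d\tau\ge0$ for all $t$. Integration over $t$ gives $\int_{\nu^*}^n(F(\tau)-F(\nu)-r\theta)\,d\tau\ge0$.
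\end{proof}

Define non-decreasing functions on $[0,n)$ by $T(\nu)=F(\nu)+\frac1r(\bar F-F(\nu))_+$ and
$$c(\nu)=\begin{cases}1,&\nu<1,\\ r(\nu-1)+1+(r-1)\min(g,\lfloor\nu\rfloor-1),&\nu\ge1.\end{cases}$$
Note that $c(\nu)$ tends to $P$ as $\nu\to n$.

\begin{Cor}\label{Point}
The system $H_{T(\nu)}$ is birational, and its dimension is at least $c(\nu)$.
\end{Cor}

\begin{proof}
By \eqref{wedge} and Lemma \ref{Shift}, it contains $U_j\wedge\bigwedge^{r-1}V^\nu$, which is birational by Cramer's rule. For the dimension, let $\nu\geq 1$. If $j=v_0$, apply Proposition \ref{Cast} to $V^\nu$. Otherwise combine $\dim\det V^\nu\ge v_0-r+1$ with Lemma \ref{Field} for $V'=U_{j-1}$ and $y=\bar e_j$.
\end{proof}

When $\nu$ is a little larger than $g$, the cost of the element $\bar e_j$ can be recovered. Put $k_0=g+\lceil(g-1)/(r-1)\rceil$. Then $g+1\le k_0\le2g-1$ and $k_0<r(g+1)/(r-1)$.

\begin{Lem}\label{Upper}
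For every integer $k$ with $k_0\le k<n$,
$$\sum_N\bigl(\sigma_N-F(k)\bigr)_+\le r\int_k^n\bigl(F(\tau)-F(k)\bigr)\,d\tau.$$
\end{Lem}

\begin{proof}
Take $\nu=k$. Put $\sigma'_N=(\sigma_N-F(k))_+$, and $\omega_v=u_{v-r+1}+\dots+u_v$ for $r\le v\le p$. By Lemma \ref{Shift}, it suffices to show $\sum\sigma'_N\le r\sum u_i$. By \eqref{wedge}, $\det U_v\subset H_{F(k)+\omega_v}$ for $v\ge v_0$. So Proposition \ref{Cast} gives
\begin{equation}\label{top}
\sigma'_{v-r+(r-1)g}\le\omega_v\qquad(j\le v\le p).
\end{equation}
For $v=p$, the index is $P-1$. If $j=v_0$, then $\omega_j=0$, and $\sum\sigma'_N\le\sum\omega_v\le r\sum u_i$.

Let $j>v_0$. By Lemma \ref{Ext}, $\det U_{j-1}$ contains independent elements, one in each of the spaces $H_{F(k)+\omega_v}$, $r\le v<j$. Lemma \ref{Field} adds $(r-1)k+1$ further independent elements of $H_{F(k)+u_j}$. Write $(r-1)k+1=(r-1)g+b$, so that $b\ge g$. These elements bound the first $j-r+(r-1)g+b$ weights; in particular $j+b\le p+1$. Using \eqref{top} for the others, we find
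$$\sum\sigma'_N\le\sum_{v<j}\omega_v+\sum_{v\ge j+b}\omega_v+\bigl((r-1)g+b\bigr)u_j.$$
Each $u_i$ occurs at most $r$ times in the two sums. The $u_i$ with $i\ge j$ occur at most $r(p-j+1-b)$ times altogether. So the two sums add up to at most $r\sum u_i-rbu_j$. Finally, $(r-1)g+b\le rb$.
\end{proof}

\subsection{Proof of the theorem}

The main estimate is the following. Its proof is given in Section \ref{Last}.

\begin{Prop}\label{Crucial}
In the setting of Section \ref{Deg}, assume \textup{(a)}, \textup{(b)} or \textup{(c)}. Then $A_m\le mA$, and the inequality is strict unless $F$ is constant.
\end{Prop}

\emph{Part \textup{(1)}.} Let $E=E_C$ be semistable. By the proposition, $C$ is $m$-Hilbert semistable. If $A_m=mA$, then $\dim W_t=n\rk W_t$ for all $t$. By Lemma \ref{Exc}, the filtration comes from subbundles of slope $\mu$. If $E$ is stable, it is trivial. If $E$ is polystable, it is split by a decomposition of $E$. The corresponding one parameter subgroup acts through automorphisms of $E$, so it fixes $\varphi^m_C$. By Section \ref{GIT}, $C$ is $m$-Hilbert stable or polystable, respectively.

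Conversely, let $C$ be $m$-Hilbert semistable. Let $E'\subset E$ be a subbundle of rank $\rho$, $0<\rho<r$. Give $W'=H^0(E')$ weight $0$ and $W/W'$ weight $1$. All weights of $H^0(L^m)$ are at least $m(r-\rho)$, and $A=r-\dim W'/n$. Hence $\chi(E')\le\dim W'\le\rho n$, so $E$ is semistable. If $C$ is $m$-Hilbert stable, the last inequality is strict, and $E$ is stable.

Suppose that $C$ is $m$-Hilbert polystable and $E'$ has slope $\mu$. Then $A_m=mA$, and all weights of $H^0(L^m)$ equal $m(r-\rho)$. By Section \ref{GIT}, there is a splitting $W=W'\oplus W''$ for which $\ker\psi^m_C$ is graded. So all monomials of weight greater than $m(r-\rho)$ map to zero. Therefore every exterior product of $r$ sections with more than $r-\rho$ factors from $W''$ vanishes. This means $\rk W''\le r-\rho$. As $W$ generates $E$, we obtain $E=E'\oplus E_{W''}$. Thus $E$ is polystable.

\emph{Part \textup{(2)}.} If (a) fails, then $\mu<10.5g$ and $n<10g\le20(g-1)$. For $m\ge4$, condition (c) then follows from $mr\varepsilon\ge1260g+120r$. For $m\le3$, condition (b) follows from $mr\varepsilon\ge80g+360r$.

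\emph{Part \textup{(3)}.} We use the familiar degeneration of a hyperelliptic curve to the monomial curve $y^2=x^{2g+1}$. Let $C$ be hyperelliptic with Weierstrass point $q$, and embed it by $E=\O_C(\mu q)^{\oplus r}$. Filter $W$ by the pole order at $q$. For $N\ge2g$, the pole orders in $H^0(\O_C(Nq))$ are the integers in $[0,N]$ other than $1,3,\dots,2g-1$. Their mean is
$$a(N)=\frac{N+g}2-\frac{g(g+1)}{2(N+1-g)}.$$
Elements of $H^m_t$ have pole order at most $t$, so $A_m\ge a(md)$. Also $A=ra(\mu)$. Hence
$$mA-A_m\le mr\,a(\mu)-a(md)=\frac{(mr-1)g}{2pP(m)}\bigl(md(d-2gr)-2gp\bigr)<0.$$
Finally, $2gp/d=2gn/\mu>g+1$.\qed

\subsection{Proof of Proposition \ref{Crucial}}\label{Last}

The filtration $(W_t^{\oplus m})$ of $H^0(E^{\oplus m})$ induces $(H^m_t)$ on $H^0(\det(E^{\oplus m}))$. Conditions (a) and (b) are unchanged when $(m,r)$ is replaced by $(1,mr)$ and $\mu$ is kept. In these two cases, we may thus assume $m=1$.

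For an integer $k$ with $k_0\le k<n$, put $a=F(k)$ and
$$S=\sum_N(a-\sigma_N)_+,\quad J=\int_0^k(a-F),\quad R=\int_k^n(F-a),\quad\beta=\frac{g-1}n.$$
We have $P/n=r+(r-1)\beta$ and $n(A-a)=R-J$. So Lemma \ref{Upper} gives
\begin{equation}\label{defect}
\Theta:=\frac{P(A-A_1)}{r-1}\ \ge\ \frac{S-rJ}{r-1}+\beta(R-J).
\end{equation}
This is non-negative if $F$ is constant. We must show $\Theta>0$ otherwise.

Move $(k_1,\dots,k_r)$ from $(0,\dots,0)$ to $(k,\dots,k)$ in unit steps, and add up the inequalities \eqref{mix} along the way. We can raise the entries in rotation, or raise each entry all the way before starting the next. With $J'=\sum_{i=0}^{k-1}(a-F(i))\ge J$, these two paths give
\begin{equation}\label{paths}
S\ge rJ'-\frac{r-1}2\bigl(a-F(0)\bigr),\qquad S\ge J'+\frac{(r-1)k}2\bigl(a-F(0)\bigr).
\end{equation}

\medskip
\emph{Case \textup{(a)}.} Normalize $F(0)=0$, so that $A>0$, and suppose $\Theta\le0$. Put $B_k=(g-1)A+\sum_{i<k}F(i)$. Since $\beta(R-J)=(g-1)(A-a)$, \eqref{defect} and \eqref{paths} imply
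$$F(k)\ge\frac{g-1}{g-1/2}\,A,\qquad F(k)\ge\frac{2B_k}{k+2g-2}\qquad(2g-1\le k<n).$$
The first inequality gives $B_{4g-2}\ge3(g-1)A$. The second says that the quotient $B_k/((k+2g-1)(k+2g-2))$ does not decrease for $2g-1\le k\le\lfloor n\rfloor$. Put $\mu'=\lfloor\mu\rfloor=\lfloor n\rfloor+g-1$. As $F$ is non-decreasing, $B_{\lfloor n\rfloor}\le\mu'A$. Comparing $k=4g-2$ with $k=\lfloor n\rfloor$, we get
$$\mu'+2g-1<\frac{(\mu'+g)(\mu'+g-1)}{\mu'}\le\frac{(2g-1)(6g-4)}{g-1}\le12g.$$
This contradicts $\mu\ge10g+1$.

\medskip
\emph{Case \textup{(b)}.} Take $k=k_0$. Since $\varepsilon\ge4n/(r-1)$, we have $k<g+1+\varepsilon/2=\nu^*$. So $0\le\bar F-a\le2R/\varepsilon$, and for $\nu\le k$
$$a-T(\nu)\ge\Bigl(1-\frac1r\Bigr)\bigl(a-F(\nu)\bigr)-\frac{2R}{r\varepsilon}.$$
Next, $c(\nu)\ge(r-1)(2\nu-3)$ on $[0,k]$. Indeed, $c$ dominates the concave function $r(\nu-1)+1+(r-1)\min(g,\nu-2)$. For this function, the inequality is an equality at $0$, and it holds at $k$ because $(r-2)k\le(r-1)(g+1)$. By Corollary \ref{Point},
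$$S=\int_{-\infty}^a\dim H_t\,dt\ge2(r-1)\int_{3/2}^k\bigl(a-T(\nu)\bigr)\,d\nu,$$
and therefore
$$\frac S{r-1}\ge2\Bigl(1-\frac1r\Bigr)J-3\bigl(a-F(0)\bigr)-\frac{4kR}{r\varepsilon}.$$
By \eqref{paths}, also $S/(r-1)\ge k(a-F(0))/2$. Average these two bounds with weights $k/(k+6)$ and $6/(k+6)$. The terms $a-F(0)$ cancel, and \eqref{defect} gives
$$\Theta\ge\Bigl(\frac{2k}{k+6}\Bigl(1-\frac1r\Bigr)-\frac r{r-1}-\beta\Bigr)J+\Bigl(\beta-\frac{4k^2}{(k+6)r\varepsilon}\Bigr)R.$$
The coefficient of $J$ is at least $1-\beta-12/(g+7)-3/(r-1)$. This is positive by (b), because $1-\beta=(\varepsilon+2)/n$. The coefficient of $R$ is positive as well, since
$$\frac{4k^2}{(k+6)r\varepsilon}\le\frac{k^2(r-1)}{(k+6)rn}<\frac{k(g+1)}{(k+6)n}\le\beta.$$
The last step uses $k\le2g-1\le3(g-1)$. If $F$ is not constant, then $J+R>0$, so $\Theta>0$.

\medskip
\emph{Case \textup{(c)}.} Here we keep $m$, and use one factor of $L^m$ as the system $Y$ in Lemma \ref{Ext}. Put $q=m-1$. Normalize the weights so that $\int_0^{g+1}F=0$. Let $x=-F(0)\ge0$, and let $y$ be the mean of $F$ on $[g+1,n)$, an interval of length $\varepsilon$. Then
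$$A=\varepsilon y/n,\qquad 0\le F(g+1)\le y,\qquad F(g+1)\le\bar F\le2y,$$
and $y>0$ unless $F$ is constant.

For $1\le i\le P$, let $\alpha_i$ be the least $t$ for which $H_t$ is birational of dimension at least $\max(i,g+2)$. For $1\le l\le qd$, let $\gamma_l$ be the least $t$ such that $\dim(YH^q_t)\ge\dim Y+l$ for all birational systems $Y$ of rank one with $\dim Y\ge g+2$. The estimates below show that these numbers exist. Then $\dim H^m_{\alpha_i+\gamma_l}\ge i+l$. Take $i=\lceil sP\rceil$ and $l=\lceil sqd\rceil$, and integrate over $0<s\le1$. Since $P+qd=P(m)$, we obtain
$$A_m\le\bar\alpha+\bar\gamma,$$
where $\bar\alpha$ and $\bar\gamma$ are the means of the two sequences.

We first bound $\bar\alpha$. By Corollary \ref{Point}, the sum of the $\alpha_i$ would be at most $\int T\,dc$ if we dropped the requirement $\dim H_t\ge g+2$. That requirement raises at most $g+1$ terms, each by at most $T(g+1)-F(0)\le2y+x$. The measure $dc$ has mass $1$ at $0$, density $r$ on $[1,n)$, and mass $r-1$ at each of $2,\dots,g+1$. We have $\int_1^{g+1}F=x$ and $\sum_{k=2}^gF(k)\le\int_2^{g+1}F\le2x$. Hence
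$$\int_{[0,g+1]}F\,dc\le(r-1)(3x+y).$$
Moreover, $T\le(1-1/r)F+2y/r$ on $[0,g+1]$, and $T\le F+2y/r$ beyond. So
$$P\bar\alpha\le r\varepsilon y+(r-1)(3x+y)+2yP/r+(g+1)(2y+x).$$
Now $P\ge(r-1)\mu$ and $P\ge r(g+1)$, and $r\varepsilon/P=\varepsilon/\mu+\varepsilon(g-1)/(\mu P)\le\varepsilon/\mu+1/r$. Therefore
\begin{equation}\label{alpha}
\bar\alpha\le\frac{\varepsilon y}\mu+\frac{3x+y}\mu+\frac{x+5y}r.
\end{equation}

We turn to $\bar\gamma$. Let $V_1,\dots,V_q$ be systems of rank $r$, where $V_i$ is $k_i$-large, $k_i\le g$, and $\det V_i\subset H_{t_i}$. Repeated use of Lemma \ref{Ext} gives $\gamma_l\le\sum t_i$ for $l\le\sum(\dim V_i-r+rk_i)$.

Taking all $V_i=V^\nu$ with $\nu\ge g+1$, we get $\gamma_{\lceil qr(\nu-1+g)\rceil}\le qF(\nu)$. So the $\gamma_l$ with $l>2qrg$ add up to at most $q^2r\varepsilon y$.

For an integer $0\le k\le g$, put $b_k=\int_k^{k+1}F$. Then $b_0=-x$, $b_g\le y$ and $\sum b_k=0$. Take $\nu=k$ and $v=\max(v_0,r(k+1))$. The system $U_v$ is $k$-large, and $\det U_v\subset H_{b_k}$ by Lemma \ref{Shift}(i) and \eqref{wedge}. Hence
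$$\gamma_l\le b_{k_1}+\dots+b_{k_q}\qquad\text{for }l\le2r(k_1+\dots+k_q).$$
Move $(k_1,\dots,k_q)$ from $(0,\dots,0)$ to $(g,\dots,g)$ along the two paths used for \eqref{paths}. Omitting the starting point, the sums of the right sides are
$$qx-\binom q2(b_g-x)\qquad\text{and}\qquad qx+g\binom q2(b_g-x).$$
The smaller one is at most $qx-g\binom q2(x-y)_+$, and each step accounts for $2r$ values of $l$. Thus
\begin{equation}\label{gamma}
\bar\gamma\le\frac{q\varepsilon y+2x-g(m-2)(x-y)_+}\mu.
\end{equation}

Since $\varepsilon<n$, condition (c) gives $m(g-1)>6+6\mu/r$. As $m\ge4$, it follows that $g(m-2)\ge m(g-1)/2+2>5+\mu/r$. Adding \eqref{alpha} and \eqref{gamma}, and using $x\le y+(x-y)_+$, we arrive at
$$A_m\le\frac{m\varepsilon y}\mu+6\Bigl(\frac1\mu+\frac1r\Bigr)y.$$
Consequently
$$mA-A_m\ge\frac y\mu\Bigl(m(g-1)\frac\varepsilon n-6\Bigl(1+\frac\mu r\Bigr)\Bigr).$$
By (c), the right side is non-negative, and it is positive unless $F$ is constant.\qed

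\begin{thebibliography}{99}

\bibitem{AFS} J.~Alper, M.~Fedorchuk, D.~I.~Smyth, \emph{Finite Hilbert stability of (bi)canonical curves}, Invent. Math. 191 (2013), 671--718.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem{BMRT} M.~Bate, B.~Martin, G.~R\"ohrle, R.~Tange, \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. 365 (2013), 3643--3673.

\bibitem{BGN} L.~Brambila-Paz, I.~Grzegorczyk, P.~E.~Newstead, \emph{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. 6 (1997), 645--669.

\bibitem{But} D.~C.~Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. 39 (1994), 1--34.

\bibitem{GM} D.~Gieseker, I.~Morrison, \emph{Hilbert stability of rank-two bundles on curves}, J. Differential Geom. 19 (1984), 1--29.

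\bibitem{MS} I.~Morrison, D.~Swinarski, \emph{Gr\"obner techniques for low degree Hilbert stability}, arXiv:0910.2047.

\bibitem{Mum} D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977), 39--110.

\bibitem{S1} A.~Schmitt, \emph{The equivalence of Hilbert and Mumford stability for vector bundles}, arXiv:math/9908018.

\bibitem{S2} A.~Schmitt, \emph{The Hilbert compactification of the universal moduli space of semistable vector bundles over smooth curves}, arXiv:math/0312362.

\bibitem{Teix} M.~Teixidor i Bigas, \emph{Curves in Grassmannians}, Proc. Amer. Math. Soc. 126 (1998), 1597--1603.

\end{thebibliography}

\end{document}
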